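\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hhh}{\mathfrak{h}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Bez}{\mathrm{Bez}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qS}{\tilde{\mathfrak{S}}}
\newcommand{\hP}{\hat P}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\title[Quantum double Schubert polynomials in all types]
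{Quantum double Schubert polynomials in all Lie types and affine Schubert
classes via the Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct quantum double Schubert polynomials for every simple group $G$,
and show that a solution of the Toda lattice turns them into symmetric
functions representing equivariant Schubert classes of the affine
Grassmannian. In type $A$ this correspondence is due to Lam and Shimozono.
The key step is a formula for the class of a point in $QH^T(G/B)$. In general
it is a Bezoutian of the Toda integrals. In types $B$, $C$ and $D$ it is a
Pfaffian times a product of tridiagonal determinants, with a correction in the
orthogonal types that is governed by the Euler numbers.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to extend to every simple group $G$ the theorem of
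Lam and Shimozono \cite{LS:Toda} that a rational substitution takes quantum
double Schubert polynomials to $k$-double Schur functions. In type $A$ their
theorem has been lifted to $K$-theory by Ikeda, Iwao, Naito and Yamaguchi
\cite{IINY}. For the other types, \cite{LS:Toda} names two missing
ingredients: the symmetric functions and the polynomials. The symmetric
functions have since been constructed for the classical groups
\cite{IIS,BIS}. The polynomials, which were also asked for by Tamvakis
\cite{Ta}, have to our knowledge remained unknown. We construct them and
compute their images.

The setting is the following chain of algebra homomorphisms, whose terms are
defined below.
\begin{equation}\label{E:chain}
S[x;q]\longrightarrow QH^T(G/B)\overset{\psi}{\longrightarrow}
\F=\mathrm{Frac}\,H_T(\Gr_{G_{\mathrm{ad}}})
\overset{\kappa}{\longrightarrow}\mathrm{Frac}\,\hG .
\end{equation}
The first map is Kim's presentation, $\psi$ is Peterson's map, and $\kappa$ is
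a realization by symmetric functions.

Divided differences in the equivariant parameters reduce the problem to the
class of a point. For arbitrary $G$ we find this class as a joint eigenvector
of the quantum Chevalley operators (Proposition \ref{P:Bez}). For the
classical groups we compute inside $\F$. We first relate the point class of
$G/B$ to that of a maximal isotropic Grassmannian (Proposition
\ref{P:product}). We then express the latter through sums of exponentials and
evaluate it as a Pfaffian (Proposition \ref{P:Pf}).

\subsection{Peterson's isomorphism}
Let $G\supset B\supset T$ be a simple simply-connected complex group of rank
$n$, a Borel subgroup and a maximal torus, and let $\hhh=\mathrm{Lie}(T)$. We
use the standard notation $W$, $w_0$, $R^+$, $\al_i$, $\om_i$, $\om_i^\vee$,
$\rho$, $Q^\vee\subset P^\vee$, and write $\theta$ for the highest root. Let
$S=\C[\hhh]$, with variable $a\in\hhh$, so that a weight $\la$ is the element
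$\la(a)$ of $S$. Let $x$ be a second variable in $\hhh$. We grade
$S[x;q]=S\otimes\C[\hhh][q_1,\dots,q_n]$ by $\deg a=\deg x=1$ and
$\deg q_i=2$, and write $q^{\al_i^\vee}=q_i$.

The ring $QH=QH^T(G/B)$ has the Schubert basis $\{\sigma^w\mid w\in W\}$ over
$S[q]$. The first map in \eqref{E:chain} is the $S[q]$-algebra map
$\om_i(x)\mapsto\sigma^{s_i}-\om_i$, and we denote a polynomial and its image
by the same symbol. The quantum Chevalley formula \cite{P,Mi} reads
\begin{equation}\label{E:Chev}
(\la(x)+w\la)\,\sigma^w=\sum_{\al}\ip{\al^\vee}{\la}\,\sigma^{ws_\al}
+\sideset{}{'}\sum_{\al}\ip{\al^\vee}{\la}\,q^{\al^\vee}\sigma^{ws_\al}.
\end{equation}
The first sum is over $\al\in R^+$ with $\ell(ws_\al)=\ell(w)+1$, and the
primed sum is over $\al\in R^+$ with
$\ell(ws_\al)=\ell(w)+1-\ip{\al^\vee}{2\rho}$. At $q=0$, restriction to fixed
points gives $\la(x)|_w=-w\la$ and $\sigma^{w_0}|_{w_0}=\prod_{\al>0}\al$.

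Let $\F$ be the fraction field of the group algebra
$\bigoplus_{\mu\in P^\vee}Se^\mu$. The extended affine Weyl group
$W_e=W\ltimes P^\vee$ acts on $\F$: the group $W$ acts by field automorphisms,
and $t_\mu$ acts as multiplication by $e^\mu$. Put $\al_0=-\theta$,
$s_0=t_{\theta^\vee}s_\theta$ and
\[
A_i=\al_i^{-1}(1-s_i)\qquad(0\le i\le n).
\]
If $u=\pi s_{i_1}\cdots s_{i_l}\in W_e$ with $\ell(\pi)=0$ and $\ell(u)=l$,
let $A_u=\pi A_{i_1}\cdots A_{i_l}$. Let $W_e^0$ be the set of shortest coset
representatives for $W_e/W$. Localization at fixed points embeds the
equivariant homology ring of the affine Grassmannian of the adjoint group in
$\F$, and the Schubert classes become $\xi_u=A_u(1)$ for $u\in W_e^0$
\cite{P,LS:Acta,CMP}.

\begin{theorem}[\cite{P,LS:Acta}]\label{T:Pet}
There is an injective $S$-algebra homomorphism $\psi:QH[q^{-1}]\to\F$ such
that $\psi(q^\la\sigma^w)=\xi_{wt_\la}$ whenever $w\in W$, $\la\in Q^\vee$ and
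$wt_\la\in W_e^0$.
\end{theorem}

From now on we regard $QH$ as a subring of $\F$.

\subsection{Kim's presentation}
In types $B_n$, $C_n$ $(n\ge2)$ and $D_n$ $(n\ge4)$ we write
$S=\C[a_1,\dots,a_n]$, where $\al_i=a_i-a_{i+1}$ for $i<n$ and $\al_n$ is
$a_n$, $2a_n$ and $a_{n-1}+a_n$ respectively. Let $\ep_1,\dots,\ep_n$ be the
dual basis of $\hhh$, let $x_i=a_i(x)$, and let $\Xi=\{a_1,\dots,a_n\}$. In
the other types let $\Xi=R^+$. Define an invariant form on $\hhh$ by
$(\mu,\mu')=\sum_{\chi\in\Xi}\chi(\mu)\chi(\mu')$. Put
$\nu(\mu)=(\mu,\cdot)\in\hhh^*$, $d_\al=\frac12(\al^\vee,\al^\vee)$ and
$d_i=d_{\al_i}$, so that $\nu(\al^\vee)=d_\al\al$.

The Langlands dual Lie algebra $\mathfrak g^\vee$ has Cartan subalgebra
$\hhh^*$ and Chevalley generators $e_i^\pm$ with $[e_i^+,e_i^-]=\al_i$. The
Toda lattice is the equation $\dot L=[L_+,L]$, where
\[
L=\nu(x)+L_+-\sum_ie_i^-,\qquad L_+=\sum_id_i^2q_ie_i^+ .
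\]
Choose homogeneous generators $f_1,\dots,f_n$ of $S^W$, scaled so that
$\det(\partial f_j/\partial\om_i)=\prod_{\al>0}\al$. Let $H_j(x;q)$ be the
value at $L$ of the invariant polynomial on $\mathfrak g^\vee$ whose value at
$\nu(x)$ is $f_j(x)$. It is homogeneous, and $H_j(x;0)=f_j(x)$.

\begin{theorem}[\cite{Kim}]\label{T:Kim}
$QH\cong S[x;q]/(H_j(x;q)-f_j(-a)\mid 1\le j\le n)$.
\end{theorem}

We use only the fact that these relations hold. Proposition \ref{P:Toda}
verifies this in the present normalization.

\subsection{Symmetric function realization}
Let $\hG=S[[p_1,p_3,p_5,\dots]]$, where the $p_r$ are the power sums in
$y=(y_1,y_2,\dots)$, and let
\[
\Omega(z)=\prod_j\frac{1+zy_j}{1-zy_j}
=\exp\Big(2\sum_{r\text{ odd}}\frac{p_rz^r}{r}\Big)=\sum_{r\ge0}Q_r(y)z^r .
\]
Define an $S$-algebra map by
$\kappa(e^\mu)=\prod_{\chi\in\Xi}\Omega(\chi)^{\ip{\mu}{\chi}}$. It extends to
an embedding of $\F$, and
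\[
\hP_u(y|a):=\kappa(\xi_u)\qquad(u\in W_e^0)
\]
lies in $\hG$ (Lemma \ref{L:kappa}). This is the construction of Ikeda, Iwao
and Shimozono \cite{IIS}: in type $C$, for $u\in W\ltimes Q^\vee$, the $\hP_u$
are their dual affine Schur $P$-functions. Brahma, Ikeda and Shimozono
\cite{BIS} treat types $B$ and $D$. For $f\in\hG$ we write
$\dot f=\frac12\,\partial f/\partial p_1$.

\subsection{Quantum double Schubert polynomials}\label{SS:def}
For $w\in W$ let $A_w$ act on $S[x;q]$ through the variable $a$ alone. As in
type $A$ \cite{KM,CF}, we put
\begin{equation}\label{E:down}
\qS_w=A_{ww_0}\qS_{w_0},
\end{equation}
so only $\qS_{w_0}$ has to be specified. We give two choices.

\subsubsection*{Arbitrary type}
Let
\[
\Bez(x,x';q)=\det\Big(\int_0^1\frac{\partial H_j}{\partial\om_i}
\big(tx+(1-t)x';q\big)\,dt\Big)_{1\le i,j\le n}.
\]
For a weight $\la$ define an operator on $S[x;q]$ by
\[
X_\la=-w_0\la+\sum_{\al>0,\ \ell(s_\al)=\ip{\al^\vee}{2\rho}-1}
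\ip{\al^\vee}{\la}\,q^{\al^\vee}A_{w_0s_\al w_0}.
\]
These operators commute (Proposition \ref{P:Bez}). Substituting $X_\la$ for
$\la(x')$, we set
\begin{equation}\label{E:topG}
\qS_{w_0}=\Bez(x,X;q)\cdot1 .
\end{equation}

\subsubsection*{Types $B$, $C$, $D$}
Define tridiagonal determinants $E_k(z)$ by $E_{-1}=0$, $E_0=1$ and
\[
E_k(z)=(z+x_k)E_{k-1}(z)+q_{k-1}E_{k-2}(z)\qquad(1\le k\le n).
\]
Let $c_i=-w_0a_i$. Thus $c_i=a_i$, except that $c_n=-a_n$ in type $D_n$ with
$n$ odd. Write $\phi\wedge\phi'=\phi(z)\phi'(z')-\phi'(z)\phi(z')$, and in
type $D$ let $F=E_n-q_nE_{n-2}$. Define $g(z)$ and $N(z,z')$ by the table
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
 & g & N\\ \hline
B_n & \frac12E_n & (zg)\wedge g-q_n\,(zE_{n-1})\wedge E_{n-1}\\
C_n & E_n & (zg)\wedge g-q_n\,E_n\wedge E_{n-1}\\
D_n & \big(F(z)-F(0)+c_1\cdots c_n\big)/(2z)
 & (zg)\wedge g-q_n\,E_{n-1}\wedge E_{n-2}
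\end{array}
\]
and put
\begin{equation}\label{E:K}
K(z,z')=\frac{N(z,z')-\frac12N(z,-z)-\frac12N(-z',z')}{z+z'} .
\end{equation}
For any skew-symmetric $K$ and any $g$, let $\Pf[K;g]$ be the Pfaffian of
$(K(c_i,c_j))_{1\le i,j\le n}$; for odd $n$ the matrix is first bordered by a
last column with entries $g(c_i)$ and the opposite last row. Let
\[
\cP=\Pf[K;g]\big/\Delta(c),\qquad \Delta(c)=\prod_{i<j}(c_i-c_j).
\]

This is an element of $S[x;q]$. Indeed, in types $B$ and $C$ both $K$ and $g$
are polynomials. In type $D$ they are Laurent polynomials with exponents at
least $-1$ (note that $N(z,-z)$ is odd), and each term with a negative
exponent carries the factor $c_1\cdots c_n$. So the matrix entries are always
polynomials, and the Pfaffian is alternating in $c_1,\dots,c_n$.

For $J\subset[n]=\{1,\dots,n\}$ let $\ep_J=\sum_{j\in J}\ep_j$, and let $v_J$
change the signs of the $a_j$ with $j\in J$. Define polynomials
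$\mathsf e_k(p)$ by
\[
\sum_{k\ge0}\mathsf e_k(p)\frac{t^k}{k!}=\frac1{\cosh t+p\sinh t}.
\]
The values $\mathsf e_{2k}(0)=1,-1,5,-61,\dots$ are the Euler numbers. Let
$\cE=1$ in type $C$, and
\[
\cE=\sum_{|J|\text{ even}}\mathsf e_{|J|}(0)\,q^{\ep_J}A_{v_J}
\quad(\text{type }B),\qquad
\cE=\sum_{|J|\text{ even}}\mathsf e_{|J\setminus n|}(q^{\ep_n})\,
q^{\ep_{J\setminus n}}A_{v_J}\quad(\text{type }D).
\]
The coefficients are polynomials in the $q_i$, because $\mathsf e_k$ involves
only $p^k,p^{k-2},\dots$ and each $\ep_i+\ep_j$ with $i\neq j$ is a positive
coroot. We set
\begin{equation}\label{E:topBCD}
\qS_{w_0}=\cE\Big(\cP\cdot\prod_{k=1}^{n-1}E_k(-c_{k+1})\Big).
\end{equation}
For example, at $a=0$ this polynomial is
\begin{align*}
&x_1(x_1+x_2)(x_1x_2+q_1)-q_2x_1^2&&\text{in type }C_2,\\
&\tfrac14x_1(x_1+x_2)(x_1x_2+q_1)-q_2x_1^2-q_1q_2&&\text{in type }B_2 .
\end{align*}

\subsection{Main theorem}
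Let $\tau_i=\hP_{t_{-\om_i^\vee}}(y|a)$. For $w\in W$ let
$\Des(w)=\{i\mid ws_i<w\}$ and $\la(w)=-\sum_{i\in\Des(w)}\om_i^\vee$.

In types $B$, $C$, $D$ let $(M,b)$ be $(2n-1,2)$, $(2n,\frac12)$, $(2n-2,2)$
respectively. With $h_s$ the complete symmetric polynomial, put
\[
\hat q_r=b\sum_{s\ge0}h_s(a_1^2,\dots,a_n^2)\,Q_{r+2s}(y),\qquad
\hat s_{(\la_1,\dots,\la_k)}=\det(\hat q_{\la_i-i+j})_{1\le i,j\le k}.
\]
Let $R_k$ be the rectangle with $k$ rows of length $M+1-k$, and let $R_k'$ be
$R_k$ without its corner cell.

\begin{theorem}\label{T:main}
Let $G$ be any simple simply-connected group. Define $\qS_w$ by \eqref{E:down}
together with \eqref{E:topG}, or in types $B$, $C$, $D$ together with either
\eqref{E:topG} or \eqref{E:topBCD}.
\begin{enumerate}
\item For every $w\in W$ the polynomial $\qS_w$ represents $\sigma^w$ in
$QH^T(G/B)$.
\item The substitution
\begin{equation}\label{E:subst}
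(\om_i^\vee,x)\mapsto\frac{\dot\tau_i}{\tau_i},\qquad
q_i\mapsto\prod_{j=1}^n\tau_j^{-\ip{\al_i^\vee}{\al_j}}
\end{equation}
solves the Toda lattice, and for every $w\in W$ it sends
\[
\qS_w\mapsto\frac{\hP_{wt_{\la(w)}}(y|a)}{\prod_{i\in\Des(w)}\tau_i}.
\]
\item In types $B$, $C$, $D$ we have $\tau_k=\hat s_{R_k}$ and
$\dot\tau_k=\hat s_{R_k'}$ for $k\le n$, $k\le n-1$, $k\le n-2$ respectively.
In type $C$,
\[
\tau_n=\sum_{\eta\in\{\pm1\}^n}
\frac{\prod_i\Omega(\eta_ia_i)^{1/2}}{\prod_{i\le j}(\eta_ia_i+\eta_ja_j)} .
\]
In type $D$, the functions $\tau_n$ and $\tau_{n-1}$ are given by this sum with
$\prod_{i\le j}$ replaced by $\prod_{i<j}$, and with $\eta_1\cdots\eta_n$
restricted to $(-1)^n$ and $(-1)^{n-1}$ respectively.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) is proved as an identity in $\F$, so it holds in any realization of
affine Schubert classes, including the type $A$ realization used in
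\cite{LS:Toda}. Our sign convention for $a$ is that of \cite{KM}, which is
opposite to that of \cite{LS:Toda}. The shape of \eqref{E:subst} goes back to
Kostant \cite{Ko} and Peterson \cite{P}; see also \cite{Ch}. The main new
content of the theorem is part (1).
\end{remark}

\subsection{Comments}
In type $A$, the polynomials of \cite{KM,CF} were shown to represent Schubert
classes in \cite{AC,LS:qS}. In general type, Mare \cite{Ma} followed
\cite{FGP} and obtained nonequivariant representatives by quantizing classical
ones with commuting Chevalley operators. Our $X_\la$ are his operators, twisted
by $w_0$ and made to act on $a$. At $q=0$, formula \eqref{E:topG} is the usual
Bezoutian of a complete intersection; see Graham \cite{Gr} for the class of
the diagonal of a flag bundle in general type.

Formula \eqref{E:topBCD} is a quantum counterpart of the product formulas of
Fulton \cite{Fu} and Kresch and Tamvakis \cite{KT}. The operator $\cE$ is
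invisible classically. Quantum Giambelli formulas for isotropic Grassmannians
are given in \cite{BKT}, and equivariantly for the maximal ones in
\cite{IMN2}. They concern $QH(G/P)$, which is not a subring of $QH(G/B)$.

Like the polynomials of \cite{Fu,KT}, ours depend on the rank. We do not claim
the stability enjoyed by the classical polynomials of \cite{IMN1}, and we do
not treat $K$-theory or partial flag varieties.

\section{The extended affine nilHecke algebra and the Toda flow}

\subsection{Action on quantum Schubert classes}
We use the following standard facts \cite{LS:Acta,CMP}. The element $wt_\la$
lies in $W_e^0$ if and only if $\la$ is antidominant and
$\ip{\la}{\al_i}<0$ for $i\in\Des(w)$. In that case
$\ell(wt_\la)=-\ip{\la}{2\rho}-\ell(w)$. Also $A_u\xi_v=\xi_{uv}$ if
$uv\in W_e^0$ and $\ell(uv)=\ell(u)+\ell(v)$, and $A_u\xi_v=0$ otherwise.

If $u\in W_e$ has image $\bar u\in W$, then $u(ff')=\bar u(f)\,u(f')$ for
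$f,f'\in\F$. In particular every $A_u$ is linear over $\F^W$. We write
$\tau_i$ also for $\xi_{t_{-\om_i^\vee}}\in\F$, and define
$q^\mu=\prod_j\tau_j^{-\ip{\mu}{\al_j}}$ for $\mu\in P^\vee$.

\begin{lem}\label{L:action}
\begin{enumerate}
\item This definition of $q^\mu$ agrees with Theorem \ref{T:Pet} for
$\mu\in Q^\vee$, and $\xi_{wt_\la}=q^\la\sigma^w$ for all $wt_\la\in W_e^0$.
\item For $u=\bar ut_\mu\in W_e$ and $w\in W$,
\[
A_u\sigma^w=\begin{cases}
q^{w^{-1}\mu}\sigma^{\bar uw}&\text{if }
\ell(\bar uw)+\ip{w^{-1}\mu}{2\rho}=\ell(w)-\ell(u),\\
0&\text{otherwise.}\end{cases}
\]
The first case always occurs when $\ell(u)=0$.
\item The elements $q^\mu$ and $\la(x)$ of $\F$ are $W$-invariant. Hence
$S[x;q]\to QH$ commutes with $A_w$ for $w\in W$. Moreover
$\sigma^w=A_{ww_0}\sigma^{w_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu$ be antidominant and $1\le i\le n$. Either $s_it_\mu\notin W_e^0$, or
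$s_it_\mu$ is shorter than $t_\mu$. So $A_i\xi_{t_\mu}=0$, and $\xi_{t_\mu}$
is $W$-invariant. Hence $\xi_{vt_\mu}=A_v(\xi_{t_\mu})=\xi_v\xi_{t_\mu}$ for
$v\in W_e^0$, and in particular $\xi_{t_\mu}=q^\mu$. Choosing $\mu$ with
$\la+\mu\in Q^\vee$ and applying Theorem \ref{T:Pet} to $wt_{\la+\mu}$ gives
(1).

For (2), apply $A_u$ to $\xi_{wt_\la}$ with $\la$ very antidominant, and use
$uwt_\la=\bar uwt_{\la+w^{-1}\mu}$ and the length formula. By (2) we have
$A_j\sigma^{s_i}=\delta_{ij}=A_j\om_i$ for $j\ne0$, and (3) follows.
\end{proof}

For $u\in W$ this is the action of left divided differences studied in
\cite{MNS}, and for $\ell(u)=0$ it gives the affine symmetries of \cite{CMP}.

Let $\la\in P^\vee$ be dominant, let $\la'=-w_0\la$, and let $w^\la$ be the
shortest element of $w_0W_\la$. Then $(w^\la)^{-1}=w^{\la'}$. By Lemma
\ref{L:action}, $\xi=\xi_{w^\la t_{-\la}}=q^{-\la}\sigma^{w^\la}$ is
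$W_{\la'}$-invariant and $A_{w^{\la'}}\xi=q^{-\la}$. The usual expression for
$A_{w^{\la'}}$ on $W_{\la'}$-invariants as a symmetrization gives
\begin{equation}\label{E:Gysin}
q^{-\la}=\sum_{w\in W/W_{\la'}}
w\bigg(\frac{\xi_{w^\la t_{-\la}}}{\prod_{\ip{\la'}{\al}>0}\al}\bigg).
\end{equation}
If $\la$ is minuscule, then $w^\la t_{-\la}=t_{\la'}w^\la$ has length zero and
the numerator is $e^{\la'}$.

\subsection{The Toda flow}
Let $D$ be the $S$-linear derivation of $\F$ with $De^\mu=\nu(\mu)e^\mu$.

\begin{prop}\label{P:Toda}
With the primed sum as in \eqref{E:Chev},
\[
Dq^\mu=-(\mu,x)\,q^\mu,\qquad
D\sigma^w=-\sideset{}{'}\sum_\al d_\al\,q^{\al^\vee}\sigma^{ws_\al}.
\]
In particular $D\om_i(x)=-d_iq_i$. Moreover $DL=[L_+,L]$, and
$H_j(x;q)=f_j(-a)$ in $QH$.
\end{prop}

\begin{proof}
Both displayed formulas are linear in the invariant form, so in proving them
we may assume $d_\theta=1$. The operator $D$ commutes with $S$ and $W$, and
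$s_0Ds_0=D+\al_0$. So $-D$ has the same commutation relations with the $A_i$
as the affine fundamental weight $\Lambda_0$. The commutation formula of
Kostant and Kumar \cite{KK} states that
\[
A_u\Lambda_0=(u\Lambda_0)A_u
+\sum_{\beta>0,\ us_\beta\lessdot u}\ip{\beta^\vee}{\Lambda_0}A_{us_\beta}.
\]
For $u=wt_\la$ the operator $u\Lambda_0$ is $-D+\nu(w\la)$. Applying both
sides to $1$ we get
\[
D\xi_u=\nu(w\la)\,\xi_u+\sum_{us_\beta\lessdot u,\ us_\beta\in W_e^0}
\ip{\beta^\vee}{\Lambda_0}\,\xi_{us_\beta}.
\]

Take $\la\in Q^\vee$ very antidominant. By \cite[\S4]{LS:Acta}, the elements
$us_\beta$ in this sum are the $ws_\al t_{\la+m\al^\vee}$, where either $m=0$
and $\al$ occurs in the first sum of \eqref{E:Chev}, or $m=1$ and $\al$ occurs
in the primed sum. Here $\beta=-\al-(\ip{\la}{\al}+m)\delta$, so
$\ip{\beta^\vee}{\Lambda_0}=-(\la,\al^\vee)-md_\al$. Comparison with
\eqref{E:Chev} for the weight $\nu(\la)$ yields
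\[
D(q^\la\sigma^w)=-q^\la\Big((\la,x)\,\sigma^w
+\sideset{}{'}\sum_\al d_\al q^{\al^\vee}\sigma^{ws_\al}\Big).
\]
Taking $w=1$ gives the first formula for $\mu=\la$, and hence for all $\mu$,
since $Dq^\mu/q^\mu$ is additive in $\mu$. The second formula follows.

Since $\nu(x)=\sum_id_i\om_i(x)\al_i$, both $DL$ and $[L_+,L]$ equal
$-\sum_id_i^2q_i\big(\al_i+(\al_i^\vee,x)e_i^+\big)$. Therefore $D$ kills
$z=H_j(x;q)-f_j(-a)$. Write $z=\sum_\mu q^\mu z_\mu$ with
$z_\mu\in\bigoplus_wS\sigma^w$. Restriction to fixed points shows that
$z_0=0$. Suppose $z\neq0$, and let $\mu$ be minimal with $z_\mu\ne0$. The
coefficient of $q^\mu$ in $Dz$ is the cup product $-(\mu,x)z_\mu$. This is
nonzero, because $(\mu,x)$ is nonzero at every fixed point. Hence $z=0$.
\end{proof}

\begin{lem}\label{L:kappa}
The map $\kappa$ extends to a $W$-equivariant embedding of $\F$ which carries
$D$ to $\frac12\partial/\partial p_1$. Each $\hP_u$ lies in $\hG$.
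\end{lem}

\begin{proof}
We have
$\log\kappa(e^\mu)=2\sum_{r\text{ odd}}\frac{p_r}{r}
\sum_{\chi\in\Xi}\ip{\mu}{\chi}\chi^r$. This is equivariant because $W$
permutes $\Xi$ up to signs. The coefficient of $2p_1$ is $\nu(\mu)$. So the
$\kappa(e^\mu)$ are eigenvectors of $\frac12\partial/\partial p_1$ with the
distinct eigenvalues $\nu(\mu)$, which proves the first assertion. Since
$s_\theta$ negates $\log\kappa(e^{\theta^\vee})$, the series
$\kappa(e^{\theta^\vee})-1$ is divisible by $\theta$. Hence $A_0$ preserves
$\hG$, as do the other $A_i$ and the group $W_e$.
\end{proof}

\section{The class of a point in arbitrary type}

\begin{prop}\label{P:Bez}
The operators $X_\la$ commute, and $\Bez(x,X;q)\cdot1=\sigma^{w_0}$ in $QH$.
\end{prop}

\begin{proof}
Let $\mathbb A=\bigoplus_{w\in W}SA_w$ be the finite nilHecke algebra, with
$\deg A_w=-\ell(w)$. By Lemma \ref{L:action}(3), the map
$Y\mapsto Y\sigma^{w_0}$ is a bijection $\mathbb A[q]\to QH$, and
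multiplication by $\la(x)$ commutes with $\mathbb A[q]$. Formula
\eqref{E:Chev} for $w=w_0$ says that
$\la(x)\sigma^{w_0}=X_\la\sigma^{w_0}$. Therefore
\begin{equation}\label{E:right}
\la(x)\,Y\sigma^{w_0}=YX_\la\sigma^{w_0}\qquad(Y\in\mathbb A[q]).
\end{equation}
It follows that the $X_\la$ commute and, by Proposition \ref{P:Toda}, that
$H_j(X;q)=f_j(-a)$ in $\mathbb A[q]$.

The entries $b_{ij}$ of the matrix defining $\Bez$ satisfy
\[
\sum_i\big(\om_i(x)-\om_i(x')\big)b_{ij}=H_j(x;q)-H_j(x';q).
\]
For $x'=X$ the right side acts as zero on $QH$. By Cramer's rule, so does
$(\la(x)-X_\la)\Bez(x,X;q)$. Write $\Bez(x,X;q)\cdot1=Y\sigma^{w_0}$. Then
\eqref{E:right} shows that $Y$ commutes with every $X_\la$. Since $\Bez$ has
degree $\sum_j(\deg f_j-1)=\ell(w_0)$, the element $Y$ has degree zero.

Let $Y'=\sum_\mu q^\mu Y'_\mu$ be any nonzero element of degree zero that
commutes with the $X_\la$, and let $\mu$ be minimal with $Y'_\mu\ne0$. Then
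$Y'_\mu$ commutes with $S$. Because $W$ acts faithfully on $\hhh$, this forces
$Y'_\mu\in S$. Comparing degrees, $\mu=0$ and $Y'_0\in\C$. The same argument
applied to $Y'-Y'_0$ shows that $Y'=Y_0'$. Thus $Y\in\C$.

To find this constant, put $q=0$ and restrict to the fixed point $w_0$. Both
$x$ and $X$ become $-w_0a$. So $\Bez$ becomes the Jacobian of the $f_j$ at
$-w_0a$, which is $\prod_{\al>0}\al=\sigma^{w_0}|_{w_0}$. Hence $Y=1$.
\end{proof}

\section{A product formula in types $B$, $C$ and $D$}

\subsection{Products of tridiagonal determinants}
Write $w\in W$ as a signed permutation $[w_1,\dots,w_n]$, where
$wa_i=\mathrm{sgn}(w_i)a_{|w_i|}$, and let $|w|\in S_n$ be the underlying
permutation. Put $\iota=1$ in types $B$, $C$ and $\iota=0$ in type $D$.
Counting inverted roots gives
\begin{equation}\label{E:length}
\ell(w)=\inv|w|+\sum_{i:\,w_i<0}
\big(\iota+2\,\#\{j>i\mid|w_j|>|w_i|\}\big).
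\end{equation}
Call $w$ \emph{tight} if $\ell(w)=\inv|w|$. For $u\in S_n$ let $\Sigma(u)$ be
the sum of the $\sigma^w$ over all tight $w\in W$ with $|w|=u$. Let
$u_0=[n,\dots,1]$. In types $B$ and $C$ we have $\Sigma(u)=\sigma^u$. In type
$D$ we have $\Sigma(u_0)=\sum_{|J|\text{ even}}\sigma^{u_0v_J}$.

\begin{lem}\label{L:dominant}
We have $\Sigma(s_1\cdots s_j)=E_j(a_1)$ for $0\le j\le n-1$, and
$\Sigma(u_0)=\prod_{i=1}^{n-1}E_{n-i}(a_i)$. This also holds for the root
systems $D_2$ and $D_3$.
\end{lem}

\begin{proof}
For $0\le m\le n-2$ and $0\le j\le n-m-1$ let
\[
u_{m,j}=[m+2,\dots,m+j+1,\ m+1,\ m+j+2,\dots,n,\ m,\dots,1].
\]
Then $u_{0,j}=s_1\cdots s_j$, $u_{m,n-m-1}=u_{m+1,0}$ and $u_{n-2,1}=u_0$. We
claim that $\Sigma(u_{m,j})=E_j(a_{m+1})\prod_{i\le m}E_{n-i}(a_i)$. Let
$u=u_{m,j}$ and $k=j+1<n-m$. By the recursion for the $E_k$, it is enough to
prove
\begin{equation}\label{E:step}
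(x_k+a_{m+1})\,\Sigma(u)=\Sigma(us_k)-q_{k-1}\Sigma(us_{k-1}),
\end{equation}
where the last term is absent for $k=1$.

Let $w$ be tight with $|w|=u$. Its entry in position $n-m$ is $\pm n$, so all
earlier entries are positive. In particular $w_k=m+1$. Apply \eqref{E:Chev}
with $\la=a_k$, and use \eqref{E:length} on each root $\al$ that involves
$a_k$.

(i) Let $\al=a_i\pm a_k$ with $i<k$. The number $\inv$ drops by $1$. For the
minus sign $\ell(ws_\al)=\ell(w)-1$, so $\al$ contributes only if it is
simple, and then it gives $-q_{k-1}\sigma^{ws_{k-1}}$. For the plus sign two
negative entries appear to the left of $\pm n$, so
$\ell(ws_\al)\ge\ell(w)+3$.

(ii) If $\al$ is a multiple of $a_k$, then $\ell(ws_\al)\ge\ell(w)+3$.

(iii) Let $\al=a_k\pm a_l$ with $k<l\le n-m$. The number $\inv$ rises by
$2(l-k)-1$. So $\al$ contributes exactly when $l=k+1$ and $ws_\al$ is tight,
and the coefficient is $1$. As $w$ varies, each tight $w'$ with $|w'|=us_k$
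arises once: from $a_k-a_{k+1}$ if $w'_{k+1}>0$, and from $a_k+a_{k+1}$
otherwise.

(iv) Let $\al=a_k\pm a_l$ with $l>n-m$, and put $t=u_l\le m$. If $w\al>0$,
then $ws_\al$ has the entry $-t$ in position $k$. To its right are the
absolute values $t+1,\dots,m+1$ and $n$, while $\inv$ drops by $2(m-t)+1$. So
$\ell(ws_\al)\ge\ell(w)+3$. If $w\al<0$, only the primed sum is relevant.
Since $\ell(s_\al)\le\ip{\al^\vee}{2\rho}-1$ \cite[\S3]{LS:Acta}, a
contribution would force $\ell(w)=\ell(ws_\al)+\ell(s_\al)$. Every inversion
of $s_\al$ would then be an inversion of $w$. But $s_\al\al_k<0$ and
$w\al_k>0$.

Summing over $w$ proves \eqref{E:step}.
\end{proof}

\subsection{Reduction to the maximal isotropic Grassmannian}
Let $\cC=1$ in type $C$, and let $\cC=\sum_{|J|\text{ even}}q^{\ep_J}A_{v_J}$
in types $B$ and $D$.

\begin{lem}\label{L:Euler}
$\cE\cC=1$.
\end{lem}

\begin{proof}
By \eqref{E:length}, $\ell(v_J)=\sum_{j\in J}(\iota+2(n-j))$. Put $J^\circ=J$
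and $p=0$ in type $B$, and put $J^\circ=J\setminus n$ and $p=q^{\ep_n}$ in
type $D$. Then $A_{v_I}A_{v_J}=A_{v_Iv_J}$ if $I^\circ$ and $J^\circ$ are
disjoint, and $A_{v_I}A_{v_J}=0$ otherwise. Hence operators of the form
$\sum_{|J|\text{ even}}z_{|J^\circ|}\,q^{\ep_{J^\circ}}A_{v_J}$ multiply as the
series $\sum_kz_kt^k/k!$ do, where $z_k=0$ for odd $k$ in type $B$. The series
for $\cC$ is $\cosh t+p\sinh t$, and the series for $\cE$ is its inverse.
\end{proof}

Let $\zeta=\frac12\ep_{[n]}$. In type $B$ we adjoin $e^\zeta$ to $\F$ and put
\[
Z_r=\sum_{|J|\equiv r\bmod2}
v_J\bigg(\frac{e^\zeta}{\prod_{i<j}(a_i+a_j)}\bigg)\qquad(r=0,1).
\]

\begin{prop}\label{P:product}
In types $B$, $C$ and $D$,
\begin{equation}\label{E:product}
\sigma^{w_0u_0}\prod_{k=1}^{n-1}E_k(-c_{k+1})=\cC\,\sigma^{w_0}.
\end{equation}
In type $B$ we also have $\tau_n\sigma^{w_0u_0}=\pm e^\zeta Z_0$.
\end{prop}

\begin{proof}
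\emph{Types $C$ and $D$.} The coweight $\zeta=\om_n^\vee$ is minuscule, so
$\pi=w_0u_0t_{-\zeta}$ has length zero. By Lemmas \ref{L:dominant} and
\ref{L:action},
\[
\pi\,\Sigma(u_0)=\pi(1)\prod_{i=1}^{n-1}E_{n-i}(w_0u_0a_i)
=q^{-\zeta}\sigma^{w_0u_0}\prod_{k=1}^{n-1}E_k(-c_{k+1}).
\]
On the other hand
$\pi\sigma^{u_0v_J}=q^{\ep_J-\zeta}\sigma^{w_0v_J}
=q^{\ep_J-\zeta}A_{v_J}\sigma^{w_0}$. This proves \eqref{E:product}.

\emph{Type $B$.} Now $\om_n^\vee=2\zeta$ is not minuscule, and we replace the
element of length zero by a sum of divided differences. The map
$w\mapsto\hat w=t_{\zeta-w\zeta}\,w$ is a homomorphism $W\to W_e$. It fixes
$s_1,\dots,s_{n-1}$, sends $s_\theta$ to $s_0$, and sends $v_{\{1\}}$ to an
element $\pi$ of length zero. It identifies the subgroup $W'\subset W$ of
signed permutations with an even number of signs with the parabolic subgroup
$\langle s_0,\dots,s_{n-1}\rangle$. This has type $D_n$, with standard
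coordinates $a_i'=-a_{n+1-i}$. Let
\[
y_J=\widehat{v_Ju_0}=v_Ju_0\,t_{-u_0\ep_J},\qquad
Y'=\sum_{|J|\text{ even}}A_{y_J},\qquad
Y=\pi^nY'=\sum_{|J|\equiv n\bmod 2}A_{y_J}.
\]
By \eqref{E:length} in type $D$, each $y_J$ has length $\binom n2$.

We first apply Lemma \ref{L:action}(2). Since
$\ell(v_J)=\ip{\ep_J}{2\rho}$, we have
$A_{y_J}\sigma^{u_0}=q^{-\ep_J}\sigma^{v_J}$ for all $J$. Since
$\ell(v_Ju_0)=\binom n2+|J|$, we have $A_{y_J}(1)\ne0$ exactly when
$\sum_{j\in J}(2j-2)=n(n-1)$. For $|J|\equiv n$ this means $J=[n]$. Passing to
complements of the sets $J$, we obtain
\begin{equation}\label{E:Y}
Y\sigma^{u_0}=\tau_n\,\cC\sigma^{w_0},\qquad Y(1)=\tau_n\,\sigma^{w_0u_0}.
\end{equation}

Next we expand $Y'$ in group elements. Let $w_0'$ and $\sigma_D^v$ denote the
longest element and the classical equivariant Schubert classes for $W'$.
Localization on the Schubert variety of $v\in W'$ gives
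\[
A_{\hat v}=\pm\sum_{w\in W'}
\frac{w_0'\big(\sigma_D^{w_0'v}|_{w_0'w}\big)}
{w\prod_{i<j}(a_i^2-a_j^2)}\,\hat w ,
\]
where the sign depends only on $n$ and $\ell(\hat v)$; see \cite{KK} and
\cite[Ch.~XI]{Ku}. The set of $v\in W'$ with $|v|=u_0$ is stable under
multiplication by $w_0'$. By Lemma \ref{L:dominant} at $q=0$, the sum of the
$\sigma_D^v|_w$ over this set is $\prod_{i+j\le n}(a_j'-wa_i')$. As
$w_0'a_j'=-a_j'$ for $j<n$, it follows that
\[
Y'=\pm\sum_{w\in W'}
\frac{\prod_{i+j\ge n+2}(wa_i+a_j)}{w\prod_{i<j}(a_i^2-a_j^2)}\,\hat w .
\]

Let $\phi=\prod_{i=1}^n\phi_i(a_i)$, where $\phi_i\in\C[x;q][z]$ has degree at
most $n-i$ in $z$. The polynomials
$\tilde\phi_i(z)=\phi_i(z)\prod_{j\ge n+2-i}(z+a_j)$ have degree less than
$n$. So $\det(\tilde\phi_i(z_k))=C\,\Delta(z_1,\dots,z_n)$ with $C$
independent of the $z_k$. At $z_k=-a_{n+1-k}$ the matrix is triangular, whence
$C=(-1)^{\binom n2}\prod_i\phi_i(-a_{n+1-i})$. Now
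$\hat w(\phi)=e^{\ep_J}\prod_i\phi_i(wa_i)$ for $w\in v_JS_n$. Summing over
each coset $v_JS_n$ gives
\[
Y'\phi=\pm\prod_i\phi_i(-a_{n+1-i})\sum_{|J|\text{ even}}
\frac{e^{\ep_J}}{v_J\prod_{i<j}(a_i+a_j)} ,
\]
with a sign independent of $\phi$. The first product does not involve $a_1$,
and $\pi$ changes the parity of $|J|$ in the sum. Applying $\pi^n$ and passing
to complements, we get
\[
Y\phi=\pm e^\zeta Z_0\prod_i\phi_i(-a_{n+1-i})
=Y(1)\prod_i\phi_i(-a_{n+1-i}).
\]
For $\phi_i=E_{n-i}$ we have $\phi=\sigma^{u_0}$ by Lemma \ref{L:dominant}.
Both assertions now follow from \eqref{E:Y}.
\end{proof}

\section{Pfaffians}
In this section we prove that $\cP=\sigma^{w_0u_0}$ in $QH$.

\subsection{An interpolation problem}
For $\gamma\in\F^n$ let
\[
U_\gamma=\{\phi\in\F[z]\mid\phi(-c_j)=\gamma_j\phi(c_j)\text{ for all }j\},
\qquad
\Theta(\gamma)=\sum_{\eta\in\{\pm1\}^n}
\frac{\prod_{\eta_j=-1}\gamma_j}{\prod_{i\le j}(\eta_ic_i+\eta_jc_j)} .
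\]
If $\phi,\phi'\in U_\gamma$, then $\phi'\wedge\phi$ vanishes at
$(z,z')=(c_j,-c_j)$ for every $j$.

\begin{lem}\label{L:Pf}
If $\phi_0,\phi_1\in U_\gamma$ are monic of degrees $n$ and $n+1$, then
\[
\Theta(\gamma)\cdot\Pf\Big[\frac{\phi_1\wedge\phi_0}{z+z'};\phi_0\Big]
=\Delta(c).
\]
\end{lem}

\begin{proof}
Put $\phi_{k+2}=z^2\phi_k$, so that $\phi_k\in U_\gamma$ is monic of degree
$n+k$. For arbitrary values of $\phi_0(c_i)$ and $\phi_1(c_i)$ one has
\begin{equation}\label{E:Sund}
\Pf\Big[\frac{\phi_1\wedge\phi_0}{z+z'};\phi_0\Big]\prod_{i<j}(c_i+c_j)
=\det\big(\phi_{n-k}(c_i)\big)_{1\le i,k\le n}.
\end{equation}
Identities of this kind are due to Sundquist \cite{Su}; here is a proof. By
homogeneity we may take $\phi_0(c_i)=1$ and $\phi_1(c_i)=r_i$. Both sides are
then multilinear of degree $\lfloor n/2\rfloor$ in the $r_i$, and alternating
in the pairs $(c_i,r_i)$. For $|I|=\lfloor n/2\rfloor$, the coefficient of
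$\prod_{i\in I}r_i$ on each side is
$\pm\Delta(c_i^2:i\in I)\,\Delta(c_i^2:i\notin I)$. On the right this is
Laplace expansion. On the left it is Cauchy's determinant
$\det(1/(c_i+c_j))_{i\in I,j\notin I}$, with a row of ones added when $n$ is
odd. So the two sides agree up to a global sign. For $r_i=c_i$ they agree by
Schur's evaluation of $\Pf\big(\frac{c_i-c_j}{c_i+c_j}\big)$.

Now evaluate $\phi_{n-1},\dots,\phi_0,z^{n-1},\dots,1$ at the points
$c_1,\dots,c_n,-c_1,\dots,-c_n$, with one row for each point. The determinant
is a Vandermonde determinant. Subtracting $\gamma_i$ times row $i$ from row
$n+i$ makes the matrix block triangular, so
\[
\det\big(\phi_{n-k}(c_i)\big)\det\big((-c_i)^{n-k}-\gamma_ic_i^{n-k}\big)
=\Delta(c)\Delta(-c)\prod_{i,j}(c_i+c_j).
\]
By multilinearity, the second determinant is
\[
\sum_\eta\Delta(-\eta_1c_1,\dots,-\eta_nc_n)\prod_{\eta_j=-1}(-\gamma_j)
=\Delta(-c)\,\Theta(\gamma)\prod_{i\le j}(c_i+c_j).
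\]
Together with \eqref{E:Sund} this proves the lemma.
\end{proof}

\begin{lem}\label{L:pencil}
Let $\phi_\pm\in U_{\pm\gamma}$ be monic of degree $n$. For $t\in\F$ put
$g_t=t\phi_++(1-t)\phi_-$ and
\[
N_t=\tfrac12(z-z')\big(\phi_+(z)\phi_-(z')+\phi_-(z)\phi_+(z')\big)
+(t-\tfrac12)(z+z')\,\phi_-\wedge\phi_+ .
\]
Then $N_t(c_j,-c_j)=0$ for all $j$, and
\[
\frac1{\Delta(c)}\Pf\Big[\frac{N_t}{z+z'};g_t\Big]
=\frac t{\Theta(\gamma)}+\frac{1-t}{\Theta(-\gamma)} .
\]
\end{lem}

\begin{proof}
We have $z\phi_\mp\in U_{\pm\gamma}$, $N_1=(z\phi_-)\wedge\phi_+$ and
$N_0=(z\phi_+)\wedge\phi_-$. This gives the first assertion, and Lemma
\ref{L:Pf} gives the second for $t=0$ and $t=1$. The coefficient of $t$ in the
skew-symmetric matrix is the exterior product of the vectors $(\phi_-(c_i))_i$
and $(\phi_+(c_i))_i$, each extended by a last entry $-1$ when $n$ is odd. It
has rank at most two, so the Pfaffian has degree at most one in $t$.
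\end{proof}

\subsection{The point class of the Grassmannian}
From now on $\gamma_j=e^{w_0\ep_j}$, so $\gamma_1=e^{-\ep_1}$. Write
$\Theta(\pm\gamma)=\Theta_0\pm\Theta_1$. If $\phi\in\F^W[z]$ satisfies
$\phi(-a_1)=\pm\gamma_1\phi(a_1)$, then $\phi\in U_{\pm\gamma}$. This follows
by applying elements of $W$ that take $a_1$ to the $c_j$.

\begin{prop}\label{P:Pf}
In types $B$, $C$ and $D$ we have $\cP=\sigma^{w_0u_0}$ in $QH$.
\end{prop}

\begin{proof}
In each type we shall see that $N(c_j,-c_j)=0$ in $\F$. By \eqref{E:K} we may
then compute $\cP$ with $N/(z+z')$ in place of $K$.

Let $r=s_1\cdots s_{n-1}=[2,\dots,n,1]$. By \eqref{E:length}, $rs_\al$ has
length $n-2$ for $\al=a_i-a_n$, and length $n-2+2(n-i)+2\iota$ for
$\al=a_i+a_n$. So only simple roots contribute to \eqref{E:Chev} for $\la=a_n$
and $w=r$. With Lemma \ref{L:dominant} this gives
\begin{equation}\label{E:last}
(x_n+a_1)\,\sigma^r=\ip{\al_n^\vee}{a_n}\,\sigma^{rs_n}-q_{n-1}E_{n-2}(a_1).
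\end{equation}
In types $B$ and $C$ we have $\sigma^r=E_{n-1}(a_1)$, and therefore
$\sigma^{rs_n}=g(a_1)$.

\emph{Type $C$.} Here $s_0=v_{\{1\}}t_{-\ep_1}$, and Lemma \ref{L:action}(2)
gives $A_0\sigma^{rs_n}=0$. This says $E_n(-a_1)=\gamma_1E_n(a_1)$, so
$E_n\in U_\gamma$. Applying $D$ and using $D\gamma_1=-a_1\gamma_1$, we find
that $\phi_1=zE_n-2DE_n$ also lies in $U_\gamma$.

By Proposition \ref{P:Toda}, $Dx_k=q_{k-1}-d_kq_k$ and
$Dq_{k-1}=(x_k-x_{k-1})q_{k-1}$ for $k\le n$, where $q_0=0$, $d_k=1$ for $k<n$
and $d_n=\frac12$. Induction on $k$ gives $DE_k=-d_kq_kE_{k-1}$. Thus
$\phi_1=zE_n+q_nE_{n-1}$ and $\phi_1\wedge E_n=N$. Lemma \ref{L:Pf} now gives
$\cP=1/\Theta(\gamma)$. On the other hand $\tau_n\sigma^{w_0u_0}=e^\zeta$, and
$\tau_n=e^\zeta\Theta(\gamma)$ by \eqref{E:Gysin}.

\emph{Type $B$.} Let $p=q^{\ep_n}$, so $p^2=q_n$. The element
$\pi=v_{\{1\}}t_{-\ep_1}$ has length zero, and Lemma \ref{L:action}(2) gives
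$\pi\sigma^r=p^{-1}\sigma^{rs_n}$ and $\pi\sigma^{rs_n}=p\,\sigma^r$. That is,
\[
2pE_{n-1}(-a_1)=\gamma_1E_n(a_1),\qquad E_n(-a_1)=2p\gamma_1E_{n-1}(a_1).
\]
Hence $\phi_\pm=E_n\pm2pE_{n-1}\in U_{\pm\gamma}$. In Lemma \ref{L:pencil} we
have $N_{1/2}=4N$ and $g_{1/2}=2g$, so
\[
2^n\cP=\Theta_0/(\Theta_0^2-\Theta_1^2).
\]
By Proposition \ref{P:product}, $\tau_n\sigma^{w_0u_0}=\pm e^\zeta Z_0$. The
element $v_JZ_0$ is $Z_0$ or $Z_1$ according to the parity of $|J|$. So
\eqref{E:Gysin} gives $\tau_n=\pm(Z_0^2-Z_1^2)/(a_1\cdots a_n)$, with the same
sign. Finally $Z_i=(-1)^i\,2^na_1\cdots a_n\,e^\zeta\Theta_i$ for $i=0,1$.
Dividing, we get $\sigma^{w_0u_0}=\cP$.

\emph{Type $D$.} Let $p=q^{\ep_n}=\tau_{n-1}/\tau_n$, so $p^2=q_n/q_{n-1}$.
Let $r'=s_1\cdots s_{n-2}s_n$. By Lemma \ref{L:dominant},
$\sigma^r+\sigma^{r'}=E_{n-1}(a_1)$. The diagram automorphism turns
\eqref{E:last} into
\[
(a_1-x_n)\,\sigma^{r'}=\sigma^{rs_n}-q_nE_{n-2}(a_1).
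\]
Put $V=x_nE_{n-1}+(q_{n-1}-q_n)E_{n-2}$, so that $F=zE_{n-1}+V$, and put
$\bar F=zE_{n-1}-V$. Subtracting \eqref{E:last} gives
$a_1(\sigma^{r'}-\sigma^r)=V(a_1)$. Hence
\[
F(a_1)=2a_1\sigma^{r'},\qquad\bar F(a_1)=2a_1\sigma^r .
\]
The element $\pi=v_{\{1,n\}}t_{-\ep_1}$ has length zero, with
$\pi\sigma^r=p^{-1}\sigma^{r'}$ and $\pi\sigma^{r'}=p\,\sigma^r$. Therefore
\begin{equation}\label{E:FF}
p\bar F(-a_1)=-\gamma_1F(a_1),\qquad F(-a_1)=-\gamma_1p\bar F(a_1),
\end{equation}
and the monic polynomials $\phi_\pm=(F\mp p\bar F)/(1\mp p)$ lie in
$U_{\pm\gamma}$.

By \eqref{E:FF} and $W$-invariance, $F(z)F(-z)-p^2\bar F(z)\bar F(-z)$
vanishes at all $\pm c_j$. So it equals $(1-p^2)\prod_j(c_j^2-z^2)$. Since
$\bar F(0)=-F(0)$, we get $F(0)=\pm c_1\cdots c_n$. Setting $q=0$ and
restricting to $w_0$ shows that the sign is $+$. Thus $F=2zg$ in $\F[z]$.

Take $t=(1-p)/2$ in Lemma \ref{L:pencil}. Then $g_t=F=2zg$, and
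\begin{align*}
(1-p^2)N_t&=(z-z')\big(F(z)F(z')-p^2\bar F(z)\bar F(z')\big)
+p^2(z+z')\,F\wedge\bar F\\
&=(1-p^2)(z-z')F(z)F(z')+4p^2zz'\,V\wedge E_{n-1}.
\end{align*}
Since $p^2\,V\wedge E_{n-1}=-(1-p^2)q_n\,E_{n-1}\wedge E_{n-2}$, this says
that $N_t=4zz'N$. The lemma gives
\[
2^nc_1\cdots c_n\,\cP
=\frac{1-p}{2(\Theta_0+\Theta_1)}+\frac{1+p}{2(\Theta_0-\Theta_1)} .
\]
With $\zeta'=-w_0\zeta$, formula \eqref{E:Gysin} reads
$\tau_{n-i}=(-1)^i\,2^nc_1\cdots c_n\,e^{\zeta'}\Theta_i$ for $i=0,1$. So
$\Theta_1=-p\,\Theta_0$, and the right side above is $1/\Theta_0$. We conclude
that $\cP=e^{\zeta'}/\tau_n=\sigma^{w_0u_0}$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

\begin{proof}[Proof of Theorem \ref{T:main}]
(1) The polynomial \eqref{E:topG} represents $\sigma^{w_0}$ by Proposition
\ref{P:Bez}. The polynomial \eqref{E:topBCD} represents
$\cE\cC\sigma^{w_0}=\sigma^{w_0}$ by Propositions \ref{P:Pf} and
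\ref{P:product} and Lemmas \ref{L:Euler} and \ref{L:action}(3). The statement
for all $w$ follows from \eqref{E:down} and Lemma \ref{L:action}(3).

(2) In $\F$ we have $q_i=\prod_j\tau_j^{-\ip{\al_i^\vee}{\al_j}}$ by Lemma
\ref{L:action}(1), and $(\om_i^\vee,x)=D\tau_i/\tau_i$ by Proposition
\ref{P:Toda}. By Lemma \ref{L:kappa}, the substitution \eqref{E:subst} is
therefore the composite map \eqref{E:chain}. It solves the Toda lattice by
Proposition \ref{P:Toda}. Since $wt_{\la(w)}\in W_e^0$, Lemma
\ref{L:action}(1) gives
$\sigma^w=\xi_{wt_{\la(w)}}/\prod_{i\in\Des(w)}\tau_i$. Now apply (1).

(3) The formulas for $\tau_n$ in type $C$, and for $\tau_{n-1}$ and $\tau_n$
in type $D$, are \eqref{E:Gysin} for minuscule coweights. Next apply
\eqref{E:Gysin} to $\la=\ep_1$. The numerator is $e^{\ep_1}$ in types $B$ and
$D$, and $\xi_{s_0}=(e^{\ep_1}-1)/(2a_1)$ in type $C$. Identifying $\F$ with
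its image under $\kappa$, we get
\[
D^m\tau_1=\frac b2\sum_{j=1}^n\ \sum_{z=\pm a_j}
\frac{z^{m+2n-2-M}\,\Omega(z)}{\prod_{l\ne j}(a_j^2-a_l^2)} ,
\]
except that $\Omega(z)$ is replaced by $\Omega(z)-1$ for $m=0$ in type $C$.
Odd powers of $z$ cancel, and no negative even powers occur. For $e\ge0$ we
have
\[
\sum_j\frac{a_j^{2e}}{\prod_{l\ne j}(a_j^2-a_l^2)}
=h_{e-n+1}(a_1^2,\dots,a_n^2).
\]
It follows that $D^m\tau_1=\hat q_{M-m}$ for $0\le m\le M$.

For $k$ in the stated range, $\om_k^\vee=\ep_1+\dots+\ep_k$. Put $\tau_0=1$.
If $k+1$ is also in this range, then Proposition \ref{P:Toda} gives
\[
D(D\tau_k/\tau_k)=D\om_k(x)=-q_k=-\tau_{k-1}\tau_{k+1}/\tau_k^2 .
\]
By the Desnanot--Jacobi identity, the determinants
$\det(D^{k-1+i-j}\tau_1)_{1\le i,j\le k}$ satisfy the same recursion. They
agree with $\tau_k$ for $k=0,1$, and no $\tau_k$ vanishes. Hence
$\tau_k=\det(\hat q_{M+1-k-i+j})=\hat s_{R_k}$. When this determinant is
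differentiated row by row, only the last row contributes, and the result is
$\hat s_{R_k'}$.
\end{proof}

\begin{thebibliography}{IMN2}

\bibitem[AC]{AC} D. Anderson and L. Chen, \emph{Equivariant quantum Schubert
polynomials}, arXiv:1110.5896.

\bibitem[BIS]{BIS} K. Brahma, T. Ikeda and M. Shimozono, \emph{Equivariant
$K$-homology of affine Grassmannians of orthogonal groups}, arXiv:2611.34174.

\bibitem[BKT]{BKT} A. S. Buch, A. Kresch and H. Tamvakis, \emph{Quantum
Giambelli formulas for isotropic Grassmannians}, arXiv:0812.0970.

\bibitem[CMP]{CMP} P.-E. Chaput, L. Manivel and N. Perrin, \emph{Affine
symmetries of the equivariant quantum cohomology ring of rational homogeneous
spaces}, Math. Res. Lett. 16 (2009).

\bibitem[Ch]{Ch} C. H. Chow, \emph{On D. Peterson's presentation of quantum
cohomology of $G/P$}, preprint, 2022.

\bibitem[CF]{CF} I. Ciocan-Fontanine and W. Fulton, \emph{Quantum double
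Schubert polynomials}, Appendix J in W. Fulton and P. Pragacz, Schubert
varieties and degeneracy loci, Lecture Notes in Math. 1689, Springer, 1998.

\bibitem[FGP]{FGP} S. Fomin, S. Gelfand and A. Postnikov, \emph{Quantum
Schubert polynomials}, J. Amer. Math. Soc. 10 (1997).

\bibitem[Fu]{Fu} W. Fulton, \emph{Determinantal formulas for orthogonal and
symplectic degeneracy loci}, J. Differential Geom. 43 (1996).

\bibitem[Gr]{Gr} W. Graham, \emph{The class of the diagonal in flag bundles},
J. Differential Geom. 45 (1997).

\bibitem[IINY]{IINY} T. Ikeda, S. Iwao, S. Naito and K. Yamaguchi,
\emph{Relativistic Toda lattice and equivariant $K$-homology of affine
Grassmannian}, SIGMA (2026), paper 065; arXiv:2505.02941.

\bibitem[IIS]{IIS} T. Ikeda, S. Iwao and M. Shimozono, \emph{Equivariant
homology of the symplectic affine Grassmannian and dual affine Schur
$P$-functions}, arXiv:2511.20966.

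\bibitem[IMN1]{IMN1} T. Ikeda, L. C. Mihalcea and H. Naruse, \emph{Double
Schubert polynomials for the classical groups}, Adv. Math. 226 (2011).

\bibitem[IMN2]{IMN2} T. Ikeda, L. C. Mihalcea and H. Naruse, \emph{Factorial
$P$- and $Q$-Schur functions represent equivariant quantum Schubert classes},
Osaka J. Math. 53 (2016).

\bibitem[Kim]{Kim} B. Kim, \emph{Quantum cohomology of flag manifolds $G/B$
and quantum Toda lattices}, Ann. of Math. 149 (1999).

\bibitem[KM]{KM} A. N. Kirillov and T. Maeno, \emph{Quantum double Schubert
polynomials, quantum Schubert polynomials and Vafa--Intriligator formula},
arXiv:q-alg/9610022.

\bibitem[Ko]{Ko} B. Kostant, \emph{The solution to a generalized Toda lattice
and representation theory}, Adv. Math. 34 (1979).

\bibitem[KK]{KK} B. Kostant and S. Kumar, \emph{The nil Hecke ring and
cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. 62 (1986).

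\bibitem[KT]{KT} A. Kresch and H. Tamvakis, \emph{Double Schubert polynomials
and degeneracy loci for the classical groups}, arXiv:math/0011010.

\bibitem[Ku]{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and
representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[LS1]{LS:Acta} T. Lam and M. Shimozono, \emph{Quantum cohomology of
$G/P$ and homology of affine Grassmannian}, Acta Math. 204 (2010);
arXiv:0705.1386.

\bibitem[LS2]{LS:qS} T. Lam and M. Shimozono, \emph{Quantum double Schubert
polynomials represent Schubert classes}, arXiv:1108.4958.

\bibitem[LS3]{LS:Toda} T. Lam and M. Shimozono, \emph{From double quantum
Schubert polynomials to $k$-double Schur functions via the Toda lattice},
arXiv:1109.2193.

\bibitem[Ma]{Ma} A.-L. Mare, \emph{Polynomial representatives of Schubert
classes in $QH^*(G/B)$}, arXiv:math/0205309.

\bibitem[Mi]{Mi} L. C. Mihalcea, \emph{On equivariant quantum cohomology of
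homogeneous spaces: Chevalley formulae and algorithms}, Duke Math. J. 140
(2007).

\bibitem[MNS]{MNS} L. C. Mihalcea, H. Naruse and C. Su, \emph{Left
Demazure--Lusztig operators on equivariant (quantum) cohomology and
$K$-theory}, Int. Math. Res. Not. (2022).

\bibitem[P]{P} D. Peterson, \emph{Quantum cohomology of $G/P$}, lectures at
MIT, 1997.

\bibitem[Su]{Su} T. Sundquist, \emph{Two variable Pfaffian identities and
symmetric functions}, J. Algebraic Combin. 5 (1996).

\bibitem[Ta]{Ta} H. Tamvakis, \emph{Giambelli and degeneracy locus formulas
for classical $G/P$ spaces}, arXiv:1305.3543.

\end{thebibliography}

\end{document}
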